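\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{example}[subsection]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\normal}{\triangleleft}
\newcommand{\un}{\underline}
\newcommand{\Huq}{\mathrm{Huq}}
\newcommand{\Bul}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\To}{$\Rightarrow$}
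\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Eq}{Eq}

\begin{document}

\title{The commutator obstruction in all arities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hartl and Van der Linden, the Smith commutator of two equivalence relations is the join of a binary and a ternary Higgins commutator. We extend this to any finite number of equivalence relations in a finitely cocomplete homological category. For semi-abelian categories we deduce that the \emph{Smith is Huq} condition is equivalent to the decomposability of all higher commutators into nested Huq commutators, and that the Three Subobjects Lemma and its higher versions hold exactly when, in addition, Higgins commutators of normal subobjects are normal. We also show that the two lower central series agree in every algebraically distributive semi-abelian category.

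Finally, we characterise the $n$-fold central extensions by commutators, and make the Hopf formulae explicit, for every $n$, in every semi-abelian category, and relative to every Birkhoff subcategory. The commutators which occur are indexed by the partitions of an $n$-element set. For the abelianisation of loops, none of them can be left out of the characterisation.
\end{abstract}

\maketitle

\section*{Introduction}
Let $R$ and $S$ be equivalence relations on an object $X$ of a semi-abelian category, with normalisations $K$ and $L$. Hartl and Van der Linden proved in~\cite{HVdL} that the normalisation of the Smith commutator of $R$ and $S$ is the join of Higgins commutators
\[
[K,L]\vee[K,L,X].
\]
Thus the ternary commutator $[K,L,X]$ is the obstruction to the \emph{Smith is Huq} condition (SH). Keeping this term, they obtained a description of double central extensions, and a Hopf formula for the third homology, which do not depend on (SH).

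Later results valid in all arities come with extra hypotheses. The description of $n$-fold central extensions in~\cite{RVdL1} assumes (SH), and the decomposition of higher commutators into binary ones in~\cite{SVdL} assumes algebraic coherence. In this article we remove the first hypothesis and replace the second by necessary and sufficient conditions. Throughout, we use the abbreviation
\[
[K_1,\dots,K_n]^+=[K_1,\dots,K_n]\vee[K_1,\dots,K_n,X].
\]

\subsection*{Higher Smith commutators}
Bulatov~\cite{Bulatov} introduced an $n$-ary version of the Smith commutator, and Opr\v{s}al~\cite{Oprsal} described it, for Mal'tsev algebras, in terms of $n$-dimensional cubes. His description makes sense in any finitely cocomplete homological category. We prove that \emph{the normalisation of the commutator of $R_1$, \dots, $R_n$ is $[K_1,\dots,K_n]^+$} (Theorem~\ref{Theorem-Bulatov}), and we determine when these relations admit an $n$-dimensional connector (Theorem~\ref{Theorem-Connector}). The case $n=2$ gives back Theorems~4.16 and~4.4 of~\cite{HVdL}.

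For varieties, the first statement is close to the description of higher commutators by absorbing polynomials due to Aichinger and Mudrinski~\cite{AM}. Categorical ternary commutators of equivalence relations were introduced by Simeu~\cite{Simeu}, who related them to higher central extensions; their comparison with the Higgins commutator under algebraic coherence was announced by Van der Linden. We do not use those results.

\subsection*{Decomposition into binary commutators}
For normal subgroups of a group,
\begin{equation}\label{three-terms}
[K,L,M]=[[K,L],M]\vee[[L,M],K]\vee[[M,K],L].
\end{equation}
Example~4.8 of~\cite{HVdL} leaves open which categories admit such a decomposition. Cigoli, Gray and Van der Linden~\cite{CGVdL2} proved that in an algebraically coherent semi-abelian category two of the three terms suffice. This is the \emph{Three Subobjects Lemma}, which Simeu and Van der Linden~\cite{SVdL} extended to all arities in the same context. We prove the following for an arbitrary semi-abelian category.
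\begin{itemize}
\item The decomposition~\eqref{three-terms}, with Huq commutators taken in $K\vee L\vee M$ on the right, holds \emph{if and only if} (SH) holds. In that case every $[K_1,\dots,K_n]^+$ is a join of nested Huq commutators (Theorem~\ref{Theorem-SH}).
\item The Three Subobjects Lemma holds \emph{if and only if} (SH) holds and Higgins commutators of normal subobjects are normal, the condition (NH) of~\cite{CGVdL1}. In that case its higher versions hold too, and the obstruction $[K_1,\dots,K_n,X]$ is redundant in every arity (Theorem~\ref{Theorem-SH-NH}).
\end{itemize}
The first result applies to skew braces, which satisfy (SH)~\cite{BFP} but are not algebraically coherent~\cite{SV}. The hypothesis of the second is strictly weaker than algebraic coherence~\cite{Heyting}. Read with Higgins commutators throughout, \eqref{three-terms} lies strictly between the two conditions (Examples~\ref{Example-Rings} and~\ref{Example-Strict}); we have no further characterisation of that variant.

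\subsection*{Nilpotency}
Berger and Bourn~\cite{BeBo} showed that $[X,X,X]=[[X,X],X]$ in algebraically distributive categories. The extension to longer commutators is left open in~\cite{SVdL}, where it is proved under algebraic coherence. We establish it in Theorem~\ref{Theorem-Distributive}. Under (SH) alone, we find the optimal comparison between the two lower central series (Corollary~\ref{Corollary-Nilpotency}).

\subsection*{An application in homology}
Consider an $n$-fold extension with initial object $X$, whose initial arrows have kernels $K_1$, \dots, $K_n$, and write $K_I=\bigwedge_{i\in I}K_i$. We prove that it is central with respect to abelianisation if and only if
\[
[K_1\wedge\dots\wedge K_n,X]=0\qquad\text{and}\qquad[K_{I_1},\dots,K_{I_r}]^+=0
\]
for every partition $\{I_1,\dots,I_r\}$ of $\{1,\dots,n\}$ with $r\geq 2$. This is a special case of Theorem~\ref{Theorem-Central}, which treats all Birkhoff subcategories and makes the denominators in the Hopf formulae of~\cite{EGVdL,Everaert} explicit.

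The criterion was known for $n=2$~\cite{HVdL} and, in a simpler form, under (SH)~\cite{RVdL1}. For nilpotent coefficients, the case of groups is treated in~\cite{DIP}, and the case $n=1$ was recently settled by Gran, Gray and Volpe~\cite{GGV}. The idea that higher Higgins commutators should describe higher centrality is not ours: it continues~\cite{HVdL,RVdL1}, and~\cite{SVdL} refers to work in preparation on this subject, which we have not seen.

\subsection*{Structure of the text}
Section~\ref{Section-Context} fixes the context. Section~\ref{Section-Idempotents} contains two lemmas on commuting idempotents, on which all proofs rest, and introduces relative commutators. In Section~\ref{Section-Smith} we prove a formula for cubes (Theorem~\ref{Theorem-Corner}) and apply it to higher Smith commutators. Section~\ref{Section-SH} is about (SH) and nilpotency, and Section~\ref{Section-Central} about higher central extensions and homology.

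\section{The categorical context}\label{Section-Context}

\subsection{Homological and semi-abelian categories}
We work in a finitely cocomplete homological category $\A$, that is, one which is pointed, regular and protomodular. From Section~\ref{Section-SH} on it is also Barr exact, hence semi-abelian. For an idempotent $e\colon P\to P$ we write $\Fix(e)$ for the equaliser of $e$ and $1_P$, which is also the image of $e$. A subobject $S\leq P$ is \defn{invariant} under $e$ when $e(S)\leq S$. The following facts are standard~\cite{BB}.
\begin{enumerate}
\item[(H1)] For any idempotent $e$ on $P$ we have $P=\Ker(e)\vee\Fix(e)$.
\item[(H2)] If $q\colon P\to Q$ is a regular epimorphism, $\Ker(q)\leq S\leq P$ and $q(S)=Q$, then $S=P$.
\item[(H3)] A regular epimorphism is the cokernel of its kernel, and a morphism with trivial kernel is a monomorphism.
\item[(H4)] Reflexive relations are equivalence relations, and these permute.
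\end{enumerate}
Direct images preserve joins. A subobject is \defn{normal} when it is a kernel. The \defn{normalisation} of an equivalence relation $(R,r_1,r_2)$ is $r_2(\Ker(r_1))$. In a semi-abelian category, the normal subobjects of an object form a modular lattice, closed under joins of subobjects, and regular epimorphisms send normal subobjects to normal subobjects.

We use generalised elements for statements involving only finite limits, and we write $\un n=\{1,\dots,n\}$.

\subsection{Higgins commutators}
Let $P$ be the sum of a finite family $(A_s)_{s\in\Sigma}$, and let $e_s\colon P\to P$ be zero on $A_s$ and the inclusion on the other summands. The $e_s$ are commuting idempotents, and the \defn{co-smash product} of the family is
\[
\bigotimes_{s\in\Sigma}A_s=\bigwedge_{s\in\Sigma}\Ker(e_s).
\]
When the $A_s$ are subobjects of $X$, their \defn{(Higgins) commutator} $[A_s\mid s\in\Sigma]$ is the direct image of the co-smash product along the induced morphism $\phi\colon P\to X$. In particular $[A]=A$. We use the following rules freely; see Propositions~2.9, 2.18, 2.21 and~2.22 of~\cite{HVdL}, and also~\cite{HL,MM}.

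\begin{proposition}\label{Proposition-Rules}
Co-smash products preserve regular epimorphisms. Commutators are symmetric and monotone, vanish when an entry is zero, and satisfy:
\begin{enumerate}
\item $f[A_1,\dots,A_r]=[f(A_1),\dots,f(A_r)]$ for every $f\colon X\to Y$;
\item $[[A_1,\dots,A_i],A_{i+1},\dots,A_r]\leq[A_1,\dots,A_r]$;
\item $[A_1,A_1,A_2,\dots,A_r]\leq[A_1,A_2,\dots,A_r]$;
\item $[A_1,\dots,A_r,B\vee C]$ is the join of $[A_1,\dots,A_r,B]$, $[A_1,\dots,A_r,C]$ and $[A_1,\dots,A_r,B,C]$;
\item if $\A$ is semi-abelian, then $[A,X]$ is normal in $X$, and $A\vee[A,X]$ is the normal closure of $A$.\qed
\end{enumerate}
\end{proposition}

By (i), a commutator lies in any normal subobject containing one of its entries, and a commutator of invariant subobjects is invariant.

\subsection{The conditions (SH) and (NH)}\label{Subsection-SH}
Let $\A$ be semi-abelian. The \defn{Huq commutator} $[A,B]^{\Huq}$ is the normal closure $[A,B]\vee[[A,B],X]$ of $[A,B]$. It is preserved by regular epimorphisms, and
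\[
[A,B]\leq[A,B]^{\Huq}\leq[A,B]^+.
\]
By Theorems~4.4 and~4.6 of~\cite{HVdL}, the condition \defn{(SH)} is equivalent to each of the following statements, required for all $K$, $L\normal X$:
\[
[K,L]^{\Huq}=[K,L]^+;\qquad\qquad [K,L]=0\text{ implies }[K,L,X]=0.
\]
The condition \defn{(NH)} asks that $[K,L]=[K,L]^{\Huq}$ for all $K$, $L\normal X$.

\subsection{Verbal functors}\label{Subsection-Verbal}
We call a subfunctor $V$ of $1_\A$ \defn{verbal} when it preserves regular epimorphisms. Then $V(X)$ is invariant under all endomorphisms of $X$, and $f(V(X))=V(f(X))$ for every $f\colon X\to Y$. If $B$ is a retract of $P$, then $V(P)\wedge B=V(B)$, because the retraction fixes $V(P)\wedge B$ and sends it into $V(B)$. Examples are $1_\A$ and the terms of the two lower central series:
\[
\gamma_k(X)=[X,\dots,X]\quad(k\text{ entries}),\qquad
\Gamma_1(X)=X,\quad\Gamma_{k+1}(X)=[\Gamma_k(X),X].
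\]
A \defn{Birkhoff subcategory} of a semi-abelian category is a full reflective subcategory closed under subobjects and regular quotients; it is again semi-abelian. The kernel of the unit of the reflection is a verbal functor. Conversely, a verbal functor $V$ with $V(X)\normal X$ for all $X$, such as $\gamma_k$ or $\Gamma_k$, arises in this way from the subcategory of objects with $V(X)=0$.

\section{Commuting idempotents}\label{Section-Idempotents}
The first lemma is a form of a known property of split epimorphisms in regular Mal'tsev categories~\cite{Bourn}, which was applied to co-smash products in~\cite{HL,SVdL}.

\begin{lemma}\label{Lemma-Image}
Let $f\colon P\to Q$ be a morphism, $e_1$, \dots, $e_n$ commuting idempotents on $P$, and $e'_1$, \dots, $e'_n$ idempotents on $Q$ with $fe_i=e'_if$. If $S\leq P$ is invariant under all $e_i$, then
\[
f\Bigl(S\wedge\bigwedge_i\Ker(e_i)\Bigr)=f(S)\wedge\bigwedge_i\Ker(e'_i).
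\]
\end{lemma}
\begin{proof}
Since $S\wedge\Ker(e_1)$ is invariant under the other $e_i$, it suffices to treat one pair $e$, $e'$. Restricting to $S$ and $f(S)$, we may assume that $S=P$ and that $f$ is a regular epimorphism. Then so is its restriction $f_0\colon\Fix(e)\to\Fix(e')$. Consider
\[
h=\langle e,f\rangle\colon P\to\Fix(e)\times_{\Fix(e')}Q.
\]
The second projection of this pullback is a regular epimorphism with kernel $\Ker(f_0)\times0=h(\Ker(f_0))$, and it maps $h(P)$ onto $Q$. By (H2), $h$ is a regular epimorphism. Its pullback along the kernel of the first projection is the restriction $\Ker(e)\to\Ker(e')$ of $f$.
\end{proof}

Given commuting idempotents $(e_s)_{s\in\Sigma}$ on $P$, with $\Sigma$ finite, and subsets $U$, $T\subseteq\Sigma$, we write $e_U$ for the composite of the $e_s$ with $s\in U$, and
\[
P_T=\bigwedge_{s\in T}\Ker(e_s)\wedge\bigwedge_{s\notin T}\Fix(e_s).
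\]

\begin{lemma}\label{Lemma-Decomposition}
Let $S\leq P$ be invariant under all $e_s$, and let $U_1$, \dots, $U_n\subseteq\Sigma$, where $n\geq0$. Then
\[
S\wedge\bigwedge_{i}\Ker(e_{U_i})=\bigvee_{T}(S\wedge P_T),
\]
where $T$ ranges over the subsets of $\Sigma$ which meet every $U_i$.
\end{lemma}
\begin{proof}
The left-hand side $S'$ is invariant. By (H1) it is the join of $S'\wedge\Ker(e_s)$ and $S'\wedge\Fix(e_s)$, which are again invariant. Repeating this for each $s$ gives $S'=\bigvee_{T\subseteq\Sigma}(S'\wedge P_T)$. On $P_T$, the idempotent $e_{U_i}$ is zero if $T$ meets $U_i$, and is the identity otherwise. So $S'\wedge P_T$ equals $S\wedge P_T$ if $T$ meets every $U_i$, and is zero otherwise.
\end{proof}

\begin{definition}
Let $V$ be a verbal functor and $A_1$, \dots, $A_r\leq X$, with $r\geq1$. The \defn{relative commutator} $[A_1,\dots,A_r]_V$ is the direct image in $X$ of the cross-effect
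\[
V(A_1+\dots+A_r)\wedge(A_1\otimes\dots\otimes A_r).
\]
We put $[A_1,\dots,A_r]^+_V=[A_1,\dots,A_r]_V\vee[A_1,\dots,A_r,X]_V$.
\end{definition}

For $V=1_\A$ these are $[A_1,\dots,A_r]$ and $[A_1,\dots,A_r]^+$. Relative commutators are symmetric and monotone, and deleting a repeated entry enlarges them. Indeed, the morphisms of sums induced by permutations, inclusions and codiagonals restrict both to the values of $V$ and to the co-smash products. Replacing the surplus entries by $X$, we find
\begin{equation}\label{absorption}
[A_1,\dots,A_r,B_1,\dots,B_q]_V\leq[A_1,\dots,A_r]^+_V
\end{equation}
for all $q\geq0$ and all $B_j\leq X$.

\begin{lemma}\label{Lemma-Sum}
Let $P$ be the sum of subobjects $(A_s)_{s\in\Sigma}$ of $X$, and let $\phi\colon P\to X$ be the induced morphism. For $U_1$, \dots, $U_n\subseteq\Sigma$ with $n\geq 1$,
\[
\phi\Bigl(V(P)\wedge\bigwedge_i\Ker(e_{U_i})\Bigr)=\bigvee_T[A_s\mid s\in T]_V,
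\]
where $T$ ranges over the subsets of $\Sigma$ which meet every $U_i$.
\end{lemma}
\begin{proof}
The subobject $\bigwedge_{s\notin T}\Fix(e_s)$ is the retract $\coprod_{s\in T}A_s$ of $P$. Hence $P_T=\bigotimes_{s\in T}A_s$ and $V(P)\wedge P_T=V(\coprod_{s\in T}A_s)\wedge\bigotimes_{s\in T}A_s$. Now apply Lemma~\ref{Lemma-Decomposition}.
\end{proof}

\begin{notation}\label{Notation-Generic}
The \defn{generic sum} of $A_1$, \dots, $A_n\leq X$ is $P=A_0+A_1+\dots+A_n$, where $A_0=X$. It comes with a split epimorphism $\phi\colon P\to X$. We write $\dot A_s\leq P$ for the summands, $N_i=\Ker(e_i)$, and $N_I=\bigwedge_{i\in I}N_i$ for $\emptyset\neq I\subseteq\un n$. Lemma~\ref{Lemma-Sum} and~\eqref{absorption} give
\begin{equation}\label{generic}
\phi(V(P)\wedge N_I)=[A_i\mid i\in I]^+_V.
\end{equation}
In particular, in a semi-abelian category $[A_1,\dots,A_n]^+$ is always normal in $X$. Moreover, for $n\geq2$ we have, in $P$,
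\begin{equation}\label{generic-two}
N_1\wedge N_2=[N_1,N_2]^+.
\end{equation}
Indeed, the left-hand side is the join of the $P_T=[\dot A_s\mid s\in T]$ with $1$, $2\in T$. These lie in $[N_1,N_2]^+$ by~\eqref{absorption}, and the other inclusion holds by normality.
\end{notation}

\begin{proposition}\label{Proposition-Gamma}
For $k\geq 2$ and $A_1$, \dots, $A_r\leq X$,
\[
[A_1,\dots,A_r]^+_{\gamma_k}=
\begin{cases}
[A_1,\dots,A_r]^+&\text{if $r\geq k$,}\\
[A_1,\dots,A_r,X,\dots,X]\quad\text{($k$ entries)}&\text{if $r<k$.}
\end{cases}
\]
\end{proposition}
\begin{proof}
A co-smash product of at least $k$ objects lies in $\gamma_k$ of their sum, which settles the first case. Let $r<k$. By~\eqref{generic}, the left-hand side is $\phi(\gamma_k(P)\wedge N_{\un r})$. It contains the right-hand side, since the commutator $[\dot A_1,\dots,\dot A_r,\dot A_0,\dots,\dot A_0]$ with $k$ entries lies in $\gamma_k(P)\wedge N_{\un r}$.

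For the converse, view the sum $Q$ of $k$ copies of $P$ as a sum indexed by the pairs $(j,s)$ with $1\leq j\leq k$ and $0\leq s\leq r$. Let $U_j$ be the set of pairs with first coordinate $j$, and $W_s$ the set of those with second coordinate $s$. The codiagonal $\nabla\colon Q\to P$ maps $\bigwedge_j\Ker(e_{U_j})$ onto $\gamma_k(P)$, and $\nabla e_{W_s}=e_s\nabla$. By Lemmas~\ref{Lemma-Image} and~\ref{Lemma-Sum}, $\phi(\gamma_k(P)\wedge N_{\un r})$ is the join of the commutators $[A_s\mid(j,s)\in T]$ where $T$ meets each of $U_1$, \dots, $U_k$, $W_1$, \dots, $W_r$. Such a commutator has at least $k$ entries, among which are $A_1$, \dots, $A_r$. Replace the others by $X$, and delete copies of $X$ until $k$ entries remain.
\end{proof}

\section{Higher Smith commutators}\label{Section-Smith}
We compute the part of an object of cubes which is concentrated in the last vertex. Different objects of cubes then give different commutators.

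\subsection{Cubes}
The object of \defn{$n$-cubes} in $X$ is $X^{(n)}=\prod_{J\subseteq\un n}X$, with projections $\pi_J$. Let $p\colon X^{(n)}\to\prod_{J\neq\un n}X$ forget the last vertex. For $I\subseteq\un n$ and $i\in\un n$, define $\delta_I\colon X\to X^{(n)}$ and $\epsilon_i\colon X^{(n)}\to X^{(n)}$ by
\[
\pi_J\delta_I=\begin{cases}1_X&\text{if $I\subseteq J$,}\\0&\text{otherwise,}\end{cases}
\qquad\qquad\pi_J\epsilon_i=\pi_{J\setminus\{i\}}.
\]
The $\epsilon_i$ are commuting idempotents, and $\bigwedge_i\Ker(\epsilon_i)=\Ker(p)=\delta_{\un n}(X)$. The composite $\epsilon_i\delta_I$ is $0$ if $i\in I$, and $\delta_I$ otherwise. The \defn{corner} of $C\leq X^{(n)}$ is
\[
\partial C=\pi_{\un n}(C\wedge\Ker(p))=\delta_{\un n}^{-1}(C)\leq X.
\]

\begin{theorem}\label{Theorem-Corner}
Let $n\geq1$, let $(A_s)_{s\in\Sigma}$ be a finite family of subobjects of $X$, and choose $I_s\subseteq\un n$ for each $s$. Put $C=\bigvee_{s}\delta_{I_s}(A_s)$. For every verbal functor $V$,
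\[
\partial V(C)=\bigvee_T[A_s\mid s\in T]_V,
\]
where $T$ ranges over the subsets of $\Sigma$ with $\bigcup_{s\in T}I_s=\un n$.
\end{theorem}
\begin{proof}
Let $P$ be the sum of the $A_s$, and let $g\colon P\to X^{(n)}$ be given by $\delta_{I_s}$ on $A_s$. Then $g(P)=C$, so that $g(V(P))=V(C)$, and $\pi_{\un n}g=\phi$. For $U_i=\{s\mid i\in I_s\}$ we have $\epsilon_ig=ge_{U_i}$. Lemma~\ref{Lemma-Image} gives
\[
V(C)\wedge\Ker(p)=g\Bigl(V(P)\wedge\bigwedge_i\Ker(e_{U_i})\Bigr).
\]
Apply $\pi_{\un n}$ and use Lemma~\ref{Lemma-Sum}.
\end{proof}

\begin{remark}\label{Remark-Intrinsic}
In particular, $[A_1,\dots,A_n]=\partial\bigvee_i\delta_{\{i\}}(A_i)$. This description uses only finite limits and joins of subobjects. Hence Higgins commutators in a Birkhoff subcategory agree with those in the surrounding category.
\end{remark}

\subsection{The Bulatov commutator}
Let $R_1$, \dots, $R_n$ be equivalence relations on $X$, not necessarily effective, with normalisations $K_1$, \dots, $K_n$. Let $\lambda_i\colon R_i\to X^{(n)}$ send $(x,y)$ to the cube with value $y$ at the vertices containing $i$ and $x$ at the others, and put $\Delta=\bigvee_i\lambda_i(R_i)$. We say that the $R_i$ \defn{commute} when $p$ is monic on $\Delta$.

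Their \defn{Bulatov commutator} $[R_1,\dots,R_n]^{\Bul}$ is the direct image along $\pi_{\un n}\times\pi_{\un n}$ of the kernel pair of $p|_\Delta$. It is reflexive because $\Delta$ contains the constant cubes, so it is an equivalence relation. In a Mal'tsev variety, it relates $x$ to $y$ when $\Delta$ contains two cubes which end in $x$ and $y$ and agree at all other vertices. By~\cite{Oprsal}, this is the commutator of~\cite{Bulatov}.

\begin{theorem}\label{Theorem-Bulatov}
In a finitely cocomplete homological category, the normalisation of $[R_1,\dots,R_n]^{\Bul}$ is
\[
[K_1,\dots,K_n]\vee[K_1,\dots,K_n,X].
\]
The relations $R_1$, \dots, $R_n$ commute if and only if both terms vanish.
\end{theorem}
\begin{proof}
Applying (H1) to the idempotent $(x,y)\mapsto(x,x)$ on $R_i$, we find that $\lambda_i(R_i)=\delta_\emptyset(X)\vee\delta_{\{i\}}(K_i)$. So Theorem~\ref{Theorem-Corner} gives $\partial\Delta=[K_1,\dots,K_n]^+$, and the last claim follows from (H3). Lemma~\ref{Lemma-Image}, applied to the idempotents $(x,y)\mapsto(x,x)$ on $\Delta\times\Delta$ and $X\times X$, shows that the normalisation of $[R_1,\dots,R_n]^{\Bul}$ is the direct image along $\pi_{\un n}$ of the normalisation $\Delta\wedge\Ker(p)$ of the kernel pair of $p|_\Delta$. This image is $\partial\Delta$.
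\end{proof}

\subsection{Higher connectors}
Let $\Box=\Box(R_1,\dots,R_n)\leq X^{(n)}$ consist of the cubes $x$ such that $(x_J,x_{J\cup\{i\}})\in R_i$ whenever $i\notin J$. It is invariant under the $\epsilon_i$. For $n\geq 2$, a \defn{connector} on $R_1$, \dots, $R_n$ is a morphism $\theta\colon p(\Box)\to X$ such that $\theta p=\pi_{\un n}$ on each of the objects $\Box\wedge\Fix(\epsilon_i)$ of degenerate cubes. When $n=2$ we have $p(\Box)=R_1\times_XR_2$ by (H4), and the conditions are the usual ones: $\theta(x,x,z)=z$ and $\theta(x,z,z)=x$.

Write $K_I=\bigwedge_{i\in I}K_i$, with $K_\emptyset=X$. Let $\Pi_n$ be the set of partitions of $\un n$ into non-empty blocks. For $\rho=\{I_1,\dots,I_r\}\in\Pi_n$, let $K_\rho$ stand for the list $K_{I_1},\dots,K_{I_r}$, and put $|\rho|=r$.

\begin{proposition}\label{Proposition-Box}
Let $C=\bigvee_i(\Box\wedge\Fix(\epsilon_i))$. Then $p(C)=p(\Box)$, and for every verbal functor $V$,
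\[
\partial V(\Box)=\bigvee_{\rho\in\Pi_n}[K_\rho]^+_V
\qquad\text{and}\qquad
\partial V(C)=\bigvee_{\rho\in\Pi_n,\ |\rho|\geq2}[K_\rho]^+_V.
\]
\end{proposition}
\begin{proof}
A cube is killed by the $\epsilon_i$ with $i\in I$ and fixed by the others if and only if it has the form $\delta_I(x)$. It then lies in $\Box$ exactly when $(0,x)\in R_i$ for all $i\in I$, that is, when $x\in K_I$. So Lemma~\ref{Lemma-Decomposition}, with no sets $U_i$, gives
\[
\Box=\bigvee_{I\subseteq\un n}\delta_I(K_I),\qquad
\Box\wedge\Fix(\epsilon_i)=\bigvee_{I\not\ni i}\delta_I(K_I),\qquad
C=\bigvee_{I\neq\un n}\delta_I(K_I).
\]
Since $p\delta_{\un n}=0$, we get $p(C)=p(\Box)$.

By Theorem~\ref{Theorem-Corner}, $\partial V(\Box)$ is the join of the $[K_I\mid I\in T]_V$ over all sets $T$ of subsets of $\un n$ with union $\un n$. Among these sets are $\rho$ and $\rho\cup\{\emptyset\}$ for each $\rho\in\Pi_n$. Conversely, given $T$, assign to each $i\in\un n$ a member of $T$ containing it. The non-empty fibres of this assignment form a partition $\rho$ whose blocks lie in distinct members of $T$. As $K_I\leq K_J$ for $J\subseteq I$, monotonicity and~\eqref{absorption} give $[K_I\mid I\in T]_V\leq[K_\rho]^+_V$. For $C$ the argument is the same, except that the members of $T$ are proper subsets, so that $|\rho|\geq2$.
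\end{proof}

\begin{theorem}\label{Theorem-Connector}
Equivalence relations $R_1$, \dots, $R_n$, where $n\geq 2$, admit a (necessarily unique) connector if and only if $[K_\rho]=0=[K_\rho,X]$ for all $\rho\in\Pi_n$ with $|\rho|\geq2$.
\end{theorem}
\begin{proof}
A morphism $\theta$ is a connector precisely when $\theta p=\pi_{\un n}$ on the join $C$. Since $p\colon C\to p(\Box)$ is a regular epimorphism, (H3) shows that such a $\theta$ exists if and only if $\partial C=0$. Apply Proposition~\ref{Proposition-Box} with $V=1_\A$.
\end{proof}

\section{The \emph{Smith is Huq} condition}\label{Section-SH}
From now on $\A$ is semi-abelian. We show that (SH), a condition on pairs of normal subobjects, governs the commutators of all arities. In a generic sum, adding an entry to a commutator amounts to intersecting with the kernel of an idempotent, and this operation obeys a Leibniz rule.

\begin{lemma}\label{Lemma-Leibniz}
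Let $e$ be an idempotent on $P$ with kernel $N$. Let $A$, $B$, $A_1$, \dots, $A_m\leq P$ be invariant, and put $E=[N\wedge A,B]^+\vee[A,N\wedge B]^+$.
\begin{enumerate}
\item If $D\normal P$ contains each $N\wedge A_j$, then it contains $N\wedge\bigvee_jA_j$.
\item $N\wedge[A,B]\leq E$.
\item $N\wedge[A,B]^{\Huq}\leq E\vee[[A,B],N]^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
For invariant $A$, write $A'=N\wedge A$ and $A''=\Fix(e)\wedge A$, so that $A=A'\vee A''$.

(i) Let $Q=\coprod_j(A_j'+A_j'')$, let $f\colon Q\to P$ be the induced morphism, and let $u$ be the idempotent on $Q$ which kills the $A_j'$ and fixes the $A''_j$. Then $fu=ef$, so $N\wedge\bigvee_jA_j=f(\Ker(u))$ by Lemma~\ref{Lemma-Image}. By Lemma~\ref{Lemma-Sum}, this is a join of commutators each having some $A_j'$ as an entry. They all lie in $D$.

(ii) Take $Q=A'+A''+B'+B''$, with $f$ and $u$ as before. The subobject $(A'+A'')\otimes(B'+B'')$ of $Q$ is invariant under $u$, and its direct image is $[A,B]$. By the same two lemmas, $N\wedge[A,B]$ is the join of the commutators of those subfamilies of $(A',A'',B',B'')$ which contain one of $A'$, $A''$, one of $B'$, $B''$, and one of $A'$, $B'$. By~\eqref{absorption}, each lies in $[A',B]^+$ or in $[A,B']^+$.

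(iii) Put $C=[A,B]$. Both $C$ and $[C,P]$ are invariant, and $E$ and $D=E\vee[C,N]^+$ are normal. By (ii) we have $N\wedge C\leq E$, and also
\[
N\wedge[C,P]\leq[N\wedge C,P]^+\vee[C,N]^+\leq D.
\]
Now apply (i) to $[A,B]^{\Huq}=C\vee[C,P]$.
\end{proof}

A \defn{splitting} of $\un n$ is a pair $(I,J)$ of complementary non-empty subsets.

\begin{theorem}\label{Theorem-SH}
For a semi-abelian category, the following are equivalent:
\begin{enumerate}
\item \textup{(SH)} holds;
\item for all $K$, $L$, $M\normal X$,
\[
[K,L,M]\leq[[K,L]^{\Huq},M]^{\Huq}\vee[[L,M]^{\Huq},K]^{\Huq}\vee[[M,K]^{\Huq},L]^{\Huq};
\]
\item for all $n\geq2$ and all $K_1$, \dots, $K_n\normal X$,
\[
[K_1,\dots,K_n]^+=\bigvee_{(I,J)}\bigl[[K_i\mid i\in I]^+,[K_j\mid j\in J]^+\bigr]^{\Huq},
\]
where $(I,J)$ ranges over the splittings of $\un n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Note that $[K]^+=K$ for normal $K$. So (iii) for $n=2$ and $n=3$ implies (ii). Taking $M=X$ in (ii), each of the three terms lies in $[K,L]^{\Huq}$, which gives (i).

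Assume (i), and let $P$ be the generic sum of the $K_i$. We prove by induction on $m$, for $2\leq m\leq n$, that $N_{\un m}$ equals
\[
D_m=\bigvee_{(I,J)\text{ splitting of }\un m}[N_I,N_J]^{\Huq}.
\]
Clearly $D_m$ is normal and $D_m\leq N_{\un m}$. The case $m=2$ is~\eqref{generic-two} combined with (SH). Let $m>2$, and let $(I,J)$ be a splitting of $\un{m-1}$. Then $N_I$ and $N_J$ are invariant under $e_m$, and $[N_I,N_J]\leq N_{\un{m-1}}$. Lemma~\ref{Lemma-Leibniz}(iii) gives
\[
N_m\wedge[N_I,N_J]^{\Huq}\leq[N_{I\cup\{m\}},N_J]^+\vee[N_I,N_{J\cup\{m\}}]^+\vee[N_{\un{m-1}},N_m]^+.
\]
By (SH) the three terms on the right are Huq commutators, so they lie in $D_m$. Lemma~\ref{Lemma-Leibniz}(i) now gives $N_{\un m}=N_m\wedge D_{m-1}\leq D_m$.

Finally, apply the regular epimorphism $\phi$ to the equality $N_{\un n}=D_n$ and use~\eqref{generic}. The result is (iii).
\end{proof}

\begin{remark}
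If $X=K\vee L\vee M$, then $[K,L,M]^+=[K,L,M]$ by Proposition~\ref{Proposition-Rules}(iii) and~(iv). Under (SH), the inequality in (ii) is then an equality. Since the proof of (ii)~\To~(i) uses only $M=X$, this Huq version of~\eqref{three-terms} is equivalent to (SH).
\end{remark}

\begin{theorem}\label{Theorem-SH-NH}
For a semi-abelian category, the following are equivalent:
\begin{enumerate}
\item \textup{(SH)} and \textup{(NH)} hold;
\item $[K,L,X]\leq[K,L]$ for all $K$, $L\normal X$;
\item $[K,L,M]=[[K,L],M]\vee[[K,M],L]$ for all $K$, $L$, $M\normal X$;
\item for all $n\geq2$ and all $K_1$, \dots, $K_n\normal X$,
\[
[K_1,\dots,K_n]^+=[K_1,\dots,K_n]=\bigvee_\sigma[\cdots[[K_1,K_{\sigma(2)}],K_{\sigma(3)}],\dots,K_{\sigma(n)}],
\]
where $\sigma$ ranges over the permutations of $\{2,\dots,n\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) is \cite[Proposition~6.1]{CGVdL1}: by~\ref{Subsection-SH}, both say that $[K,L]=[K,L]^+$. Condition (iv) for $n=2$ implies (ii). So does (iii), because
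\[
[X,K,L]=[[X,K],L]\vee[[X,L],K]\leq[K,L].
\]

Assume (ii). In the generic sum of $A_1=L$, $A_2=M$ and $A_3=K$, Equation~\eqref{generic-two} and Lemma~\ref{Lemma-Leibniz}(ii) give
\[
N_{\un3}=N_3\wedge[N_1,N_2]\leq[N_{\{1,3\}},N_2]\vee[N_1,N_{\{2,3\}}].
\]
Applying $\phi$ yields $[K,L,M]^+\leq[[K,L],M]\vee[[K,M],L]$. The right-hand side lies in $[K,L,M]$, so (iii) holds.

It remains to derive (iv) from (i)--(iii). Binary commutators of normal subobjects are normal. They distribute over joins of normal subobjects, since $[K,L,M]\leq[K,L,X]\leq[K,L]$. By Theorem~\ref{Theorem-SH}, $[K_1,\dots,K_n]^+$ is therefore the join of the nested binary commutators in which each $K_i$ occurs once. By symmetry, each of these has the form $[\cdots[[K_1,w_1],w_2],\dots,w_q]$, where the $w_j$ are nested commutators or single $K_i$. For normal $A$, $u$ and $v$, Condition (iii) gives
\[
[A,[u,v]]\leq[A,u,v]=[[A,u],v]\vee[[A,v],u].
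\]
We use this to break up the $w_j$. Each step increases $q$, so the process stops, and $[K_1,\dots,K_n]^+$ lies in the last join in (iv). That join lies in $[K_1,\dots,K_n]$ by Proposition~\ref{Proposition-Rules}(ii).
\end{proof}

\subsection{Nilpotency}
We always have $\Gamma_k\leq\gamma_k$. The preceding theorems give inclusions in the other direction.

\begin{corollary}\label{Corollary-Nilpotency}
Under \textup{(SH)} we have $\gamma_{2^{c-1}+1}(X)\leq\Gamma_{c+1}(X)$ for all $c\geq1$. Under \textup{(SH)} and \textup{(NH)} we have $\gamma_k(X)=\Gamma_k(X)$ for all $k$.
\end{corollary}
\begin{proof}
Under (SH), Theorem~\ref{Theorem-SH} gives, for $k\geq2$,
\[
\gamma_k(X)=\bigvee_{0<a<k}[\gamma_a(X),\gamma_{k-a}(X)]^{\Huq}\leq[\gamma_{\lceil k/2\rceil}(X),X].
\]
Since $\gamma_2=\Gamma_2$, the first claim follows by induction on $c$. The second is a special case of Theorem~\ref{Theorem-SH-NH}(iv).
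\end{proof}

A semi-abelian category is \defn{algebraically distributive}~\cite{BeBo} when change of base in the fibration of points along each $A_0\to0$ preserves binary sums. This means that $(A_1+A_2)\times A_0$ is always the pushout of the inclusions of $A_0$ into $A_1\times A_0$ and $A_2\times A_0$.

\begin{theorem}\label{Theorem-Distributive}
In an algebraically distributive semi-abelian category, $\gamma_k(X)=\Gamma_k(X)$ for all $X$ and all $k$.
\end{theorem}
\begin{proof}
Let $P$ be the generic sum of $K$, $L\normal X$, and put $U=[\dot A_1,\dot A_0]^{\Huq}\leq N_1$ and $W=[\dot A_2,\dot A_0]^{\Huq}\leq N_2$. The quotient $P/(U\vee W)$ has the universal property of the above pushout. Hence $U\vee W$ is the kernel of $P\to(A_1+A_2)\times A_0$, and so it contains $A_0\otimes A_1\otimes A_2$. By modularity,
\[
A_0\otimes A_1\otimes A_2\leq N_1\wedge N_2\wedge(U\vee W)=(N_2\wedge U)\vee(N_1\wedge W).
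\]
Since $N_2$ meets $\dot A_0$ and $\dot A_1$ trivially, Lemma~\ref{Lemma-Leibniz}(iii) gives $N_2\wedge U\leq[[\dot A_1,\dot A_0],N_2]^+$. The same argument applies to $N_1\wedge W$. Applying $\phi$, we obtain
\begin{equation}\label{step}
[K,L]^+\leq[K,L]\vee[[K,X],L]^+\vee[K,[L,X]]^+.
\end{equation}

Suppose that $\Gamma_k(X)=0$. Put $K^0=K$ and $K^{a+1}=[K^a,X]$, and define $L^b$ likewise. These normal subobjects decrease, and they vanish from index $k-1$ on. By~\eqref{step} and downward induction on $a+b$, we have $[K^a,L^b]^+\leq[K,L]$ for all $a$ and $b$. In particular, $[K,L,X]\leq[K,L]$.

By Remark~\ref{Remark-Intrinsic} and Theorem~\ref{Theorem-SH-NH}, the Birkhoff subcategory defined by $\Gamma_k=0$ thus satisfies (SH) and (NH). By Corollary~\ref{Corollary-Nilpotency}, $\gamma_k$ vanishes on it. For arbitrary $X$, apply this to $X/\Gamma_k(X)$ to get $\gamma_k(X)\leq\Gamma_k(X)$.
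\end{proof}

\subsection{Sharpness}\label{Subsection-Sharpness}
Consider a variety of abelian groups equipped with multi-additive operations. A sum $A_1+\dots+A_r$ is spanned by monomials in elements of the $A_i$, and the co-smash product is the image of the additive map $\prod_i(1-e_i)$. So $[A_1,\dots,A_r]$ is spanned by the monomials in elements of the $A_i$ in which every $A_i$ is used.

Let $K$ and $L$ be ideals, and suppose that each basic operation vanishes when one argument is in $K$ and another is in $L$. Then $[K,L,X]=0$: in a monomial, consider the smallest submonomial containing a given entry from $K$ and a given entry from $L$.

\begin{example}\label{Example-Rings}
By~\ref{Subsection-Sharpness}, non-associative rings satisfy (SH). Let $X$ be the free one on $k$, $l$, $m$, $x$, and let $K$, $L$, $M$ be the ideals generated by $k$, $l$, $m$.

The ideal $\Gamma_{c+1}(X)$ is spanned by monomials whose bracketing trees have height at least $c$. A balanced monomial of degree $2^{c-1}$ has height $c-1$. Hence $\gamma_{2^{c-1}}(X)\not\leq\Gamma_{c+1}(X)$, and the bound in Corollary~\ref{Corollary-Nilpotency} is optimal.

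The monomial $((kl)x)m$ lies in $[K,L,M,X]$. It is not in the ideal generated by $[K,L,M]$, as none of its submonomials is a product of three factors containing $k$, $l$ and $m$, respectively. So (SH) alone does not make the obstruction redundant in arity three, even up to normal closure.

In the subvariety where all products of four elements vanish, $[K,L,M]$ is spanned by triple products, so that~\eqref{three-terms} holds for all ideals. But (NH) fails, since $(kl)x\notin[K,L]$ in the free object.
\end{example}

\begin{example}\label{Example-Strict}
The Huq commutators in Theorem~\ref{Theorem-SH}(ii) cannot be replaced by Higgins commutators. Take the variety with a bi-additive product and a four-additive operation $t$, subject to the identity
\[
v=v^2+t\bigl(x,y,z,t(x,y,z,v)^2\bigr),\qquad\text{where } v=t(x,y,z,w).
\]
Let $K$ and $L$ be ideals with $[K,L]=0$, and suppose that one of $x$, $y$, $z$, $w$ is in $K$ and another is in $L$. Then $v$ and $t(x,y,z,v)$ lie in $K\wedge L$, so their squares vanish and $v=0$. By~\ref{Subsection-Sharpness}, (SH) holds.

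On $X=\FF_2^5$, with basis $b_1$, \dots, $b_5$, put
\[
xy=x_4y_4\,b_4,\qquad t(x,y,z,w)=x_1y_2z_3\,(w_5b_4+w_4b_5).
\]
The identity is trivial if $x_1y_2z_3=0$, and otherwise it reads $v=v_4b_4+v_5b_5$. So $X$ is in the variety. Consider the ideals $K_i=\langle b_i,b_4,b_5\rangle$ for $i\leq3$. As $t$ vanishes on each $K_i\vee K_j$, the right-hand side of~\eqref{three-terms} lies in $\langle b_4\rangle$. However, $b_5=t(b_1,b_2,b_3,b_4)\in[K_1,K_2,K_3]$.
\end{example}

\section{Higher central extensions}\label{Section-Central}
Fix a Birkhoff subcategory $\B$ of $\A$, with reflector $b$ and verbal functor $V$. We recall the definitions of~\cite{EGVdL,Everaert} and then compute the centralisation of a higher extension.

\subsection{Extensions and their centralisation}\label{Subsection-Extensions}
An \defn{$n$-fold extension} is a commutative cube $F=(F_I)_{I\subseteq\un n}$, with arrows $F_I\to F_J$ for $I\subseteq J$, such that $F_I\to\lim_{J\supsetneq I}F_J$ is a regular epimorphism for each $I\neq\un n$. Write $X=F_\emptyset$, and let $K_i$ and $R_i$ be the kernel and the kernel pair of $X\to F_{\{i\}}$. Viewed in the $n$-th direction, $F$ is a morphism of $(n-1)$-fold extensions. Its pointwise kernel pair $\Eq(F)$ is an $(n-1)$-fold extension with initial object $(R_n,r_1,r_2)$.

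The \defn{centralisation} of $F$ relative to $\B$ is obtained by dividing $X$ by the normal subobject $V_n(F)$ given recursively by
\[
V_0=V,\qquad V_n(F)=r_2\bigl(V_{n-1}(\Eq(F))\wedge\Ker(r_1)\bigr).
\]
The extension is \defn{central} if and only if $V_n(F)=0$.

An \defn{$n$-fold presentation} of $Z$ is an $n$-fold extension with $F_{\un n}=Z$ and all other vertices projective. When $\A$ has enough projectives, the quotient
\begin{equation}\label{Hopf}
\HH_{n+1}(Z,b)=\frac{V(X)\wedge K_1\wedge\dots\wedge K_n}{V_n(F)}
\end{equation}
does not depend on the presentation~\cite{Everaert}. If $\A$ is monadic over sets, it is the comonadic homology of $Z$ with coefficients in $b$~\cite{EGVdL}.

The next lemma unfolds the recursion. The use of $\Box$ to study higher centrality goes back to~\cite{RVdL2}.

\begin{lemma}\label{Lemma-Unfold}
$V_n(F)=\partial V(\Box(R_1,\dots,R_n))$.
\end{lemma}
\begin{proof}
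For $n=0$ both sides are $V(X)$. For $n\geq1$ and $i<n$, the kernel pair $\tilde R_i$ of the $i$-th initial arrow of $\Eq(F)$ relates $(x,y)\in R_n$ to $(x',y')\in R_n$ when $(x,x')$ and $(y,y')$ are in $R_i$. Regard an $(n-1)$-cube of pairs $(x_J,y_J)$ as the $n$-cube with $x_J$ at $J$ and $y_J$ at $J\cup\{n\}$. This identifies $\Box(\tilde R_1,\dots,\tilde R_{n-1})$ with $\Box=\Box(R_1,\dots,R_n)$. By induction, $V_{n-1}(\Eq(F))$ consists of the pairs $(x,y)$ for which the cube with $x$ at $\un{n-1}$, with $y$ at $\un n$, and with $0$ elsewhere lies in $V(\Box)$. Imposing $x=0$ and projecting to $y$ gives $\partial V(\Box)$.
\end{proof}

\begin{theorem}\label{Theorem-Central}
For every Birkhoff subcategory of a semi-abelian category, every $n\geq1$ and every $n$-fold extension $F$,
\[
V_n(F)=\bigvee_{\rho\in\Pi_n}\bigl([K_\rho]_V\vee[K_\rho,X]_V\bigr).
\]
So $F$ is central if and only if all these relative commutators vanish, and their join is the denominator in~\eqref{Hopf}. For $V=\gamma_{c+1}$ with $c\geq1$, it is the join of Higgins commutators
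\[
\bigvee_{|\rho|\leq c}[K_\rho,\underbrace{X,\dots,X}_{c+1-|\rho|}]\;\vee\bigvee_{|\rho|>c}\bigl([K_\rho]\vee[K_\rho,X]\bigr).
\]
\end{theorem}
\begin{proof}
Combine Lemma~\ref{Lemma-Unfold} with Propositions~\ref{Proposition-Box} and~\ref{Proposition-Gamma}.
\end{proof}

Taking $c=1$ gives the abelianisation functor.

\begin{corollary}\label{Corollary-Hopf}
In a semi-abelian category with enough projectives, for every $n$-fold presentation of $Z$,
\[
\HH_{n+1}(Z,\ab)\cong\frac{[X,X]\wedge K_1\wedge\dots\wedge K_n}{[K_1\wedge\dots\wedge K_n,X]\vee\bigvee_{|\rho|\geq2}\bigl([K_\rho]\vee[K_\rho,X]\bigr)}.\qed
\]
\end{corollary}

\begin{remark}
For $n=2$ this is \cite[Theorem~4.19]{HVdL}. For $n=3$, with kernels $K$, $L$ and $M$, the denominator is
\[
[K\wedge L\wedge M,X]\vee[K\wedge L,M]^+\vee[L\wedge M,K]^+\vee[M\wedge K,L]^+\vee[K,L,M]^+.
\]
Under (SH), Theorem~\ref{Theorem-SH} reduces the denominator to $\bigvee_{I\subseteq\un n}[K_I,K_{\un n\setminus I}]^{\Huq}$, as in~\cite{RVdL1}. For $n=1$ and arbitrary $c$, Theorem~\ref{Theorem-Central} gives the criterion $[K,X,\dots,X]=0$ of~\cite{GGV}.
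\end{remark}

For $c=1$ the criterion involves $2|\Pi_n|-1$ Higgins commutators. We finish by showing that all of them are needed.

\begin{proposition}\label{Proposition-Loops}
Let $n\geq1$, and choose one of the commutators $[K_\rho]$ with $|\rho|\geq2$, or $[K_\rho,X]$ with $|\rho|\geq1$. There is an $n$-fold extension of finite loops for which the chosen commutator is non-trivial and all the others vanish.
\end{proposition}
\begin{proof}
Write the chosen commutator as $[K_{I_1},\dots,K_{I_m}]$ with $m\geq2$. Here the $I_j$ are the blocks of $\rho$, followed in the second case by $I_m=\emptyset$. Let $X$ be the loop $\FF_2^m\times\FF_2$ with
\[
(v,a)(w,a')=(v+w,\ a+a'+v_1\cdots v_{m-1}w_m).
\]
Put $F_\emptyset=X$. For $I\neq\emptyset$, let $F_I$ be the quotient of the group $\FF_2^m$ which retains the coordinates $j$ with $I_j\cap I=\emptyset$. The coordinates of $F_{I\cup J}$ are those common to $F_I$ and $F_J$, and vectors which agree on their common coordinates can be glued. So $F$ is an $n$-fold extension. For $B\subseteq\un n$, the subloop $K_B$ consists of the $(v,a)$ with $v_j=0$ whenever $B\not\subseteq I_j$.

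We compute commutators by Remark~\ref{Remark-Intrinsic}, viewing $s$-cubes as functions of $t\in\FF_2^s$. Let $b_1$, \dots, $b_m$ be the standard basis of $\FF_2^m$. For $s=m$, put $c_j=\delta_{\{j\}}(b_j,0)$ and $c=(\cdots(c_1c_2)\cdots)c_{m-1}$. Then $cc_m$ is the cube $t\mapsto(t,t_1\cdots t_m)$, while $c_mc$ is $t\mapsto(t,0)$. They differ exactly at the last vertex. Since $(b_j,0)\in K_{I_j}$, their quotient shows that the chosen commutator is non-trivial.

Now let $[K_{B_1},\dots,K_{B_s}]$ be any commutator on the list, with underlying partition $\rho'$. We claim that it vanishes unless there is a surjection $g\colon\un m\to\un s$ with $B_{g(j)}\subseteq I_j$ for all $j$. Suppose that there is none. Consider the cubes $t\mapsto(v(t),a(t))$ in which each $v_j$ is a linear form in the $t_u$ with $B_u\subseteq I_j$, and $a$ is a polynomial function of degree less than $s$. They are closed under multiplication, since every monomial $t_{g(1)}\cdots t_{g(m)}$ which appears in a product misses some variable. Being finite in number, they form a subloop, and it contains each $\delta_{\{u\}}(K_{B_u})$ because $s\geq2$. Its corner is trivial, as the only non-zero function supported at the last vertex is $t_1\cdots t_s$, of degree $s$. This proves the claim.

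If $g$ exists, then $\rho'$ refines $\rho$ and $s\leq m$. If $m=|\rho|$, this forces $s=|\rho'|=|\rho|$. If $I_m=\emptyset$, then $B_{g(m)}=\emptyset$, so that $s=|\rho'|+1\leq|\rho|+1$. In both cases $\rho'=\rho$ and $s=m$, so the commutator is the chosen one.
\end{proof}

\end{document}
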